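\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\C}{\mathsf C}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\defeq}{\stackrel{\scriptscriptstyle\text{def}}=}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\re}{Re}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\begin{document}
\title{Unbounded Displacements at a Polyhedral Vertex\\ in 3D Anisotropic Elasticity}
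\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Dirichlet problem of linear elasticity, with constant coefficients, in a three dimensional polyhedron. Solutions with smooth data are known to be bounded if the material is isotropic, or if the boundary is locally a Lipschitz graph. We show that they can be unbounded when neither condition holds. The material in our example is tetragonal, and the domain is a pyramid over a non-convex hexagon. The rate of blow up at the vertex can be made arbitrarily close to the limit imposed by finiteness of the energy.
\end{abstract}

\section{Introduction}

The subject of this paper is the behavior of a clamped elastic body near a vertex of its boundary. In mathematical terms, we ask whether solutions of a real, symmetric, strongly elliptic system with constant coefficients obey an $L^\infty$ bound in every three dimensional polyhedron. The answer is negative, and the reason is the vanishing of an explicit $3\times3$ determinant.

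The elastic energy of a displacement $u:\Omega\subset\R^3\to\R^3$ is $\frac12\E(u,u)$, where
\[
  \E(u,v)\defeq\int_\Omega \C e(u):e(v)\,dx,
  \qquad e(u)\defeq\tfrac12(\nabla u+\nabla u^T).
\]
Here the \emph{elasticity tensor} $\C$ is a constant, symmetric, positive definite linear map on real symmetric $3\times3$ matrices. The equilibrium of a clamped body under a force $f$ is the unique solution $u\in H^1_0(\Omega)^3$ of
\begin{equation}\label{eqnElasticity}
  -\dv\big(\C e(u)\big)=f\quad\text{in }\Omega .
\end{equation}
Near a vertex $\Omega$ coincides with a cone. By the theory of Kondrat'ev~\cite{K67}, the behavior of $u$ there is governed by the homogeneous solutions in this cone that vanish on its boundary. We call their degrees $\lambda\in\CC$ the \emph{exponents} of the vertex. A solution of degree $\lambda$ has finite energy near the vertex exactly when $\re\lambda>-\frac12$. Thus the question is whether an exponent can satisfy
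\begin{equation}\label{eqnStrip}
  -\tfrac12<\re\lambda<0 .
\end{equation}

Two classical results rule this out. For \emph{isotropic} materials there are no exponents with $-1\le\re\lambda\le0$, whatever the shape of the cone. This goes back to Maz'ya and Plamenevski\u\i~\cite{MP83} (see also~\cite{KMS92} and~\cite[Ch.~3]{KMR01}). For \emph{arbitrary} materials, and more generally for symmetric strongly elliptic systems, Kozlov and Maz'ya~\cite{KM91} reached the same conclusion when the cone is the region above a graph in some Cartesian coordinates (see also~\cite[Ch.~11]{KMR01}). These results lead to H\"older estimates and to the Agmon--Miranda maximum principle $\norm{v}_{L^\infty(\Omega)}\le C\norm{v}_{L^\infty(\del\Omega)}$ in the corresponding polyhedra~\cite{MR10}. In three dimensions such estimates are available in general Lipschitz graph domains as well (see~\cite{DK90,S06}).

Many polyhedra, however, are not locally graphs. To our knowledge it has remained open whether the graph condition is needed for anisotropic materials. The conical counterexamples of Maz'ya, Nazarov and Plamenevski\u\i~\cite{MNP82} do not decide this, since they have complex coefficients and require at least five dimensions.

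We settle the question with the tensors $\C_\eps$, $\eps>0$, defined by
\begin{equation}\label{eqnMaterial}
  \C_\eps e:e\defeq 2|e|^2+\frac1\eps\,(e_{11}-e_{22})^2+\frac1{\eps^2}\,(e_{11}+e_{22}-2e_{33})^2 .
\end{equation}
These have tetragonal symmetry. We prove the following:
\begin{itemize}
\item For small $\eps$, zeros of an explicit determinant produce exponents of $\C_\eps$ (Proposition~\ref{ppnCriterion}, below).
\item Cones with six faces can have exponents satisfying~\eqref{eqnStrip}, arbitrarily close to any given point of $(-\frac12,0)$ (Theorem~\ref{thmExponent}, below).
\item In pyramids over suitable hexagons a generic smooth force produces an unbounded displacement, and the maximum principle fails (Theorem~\ref{thmBlowUp} and Corollary~\ref{corMax}, below).
\end{itemize}
Before stating these precisely, we describe the mechanism.

When $\eps$ is small the material strongly resists strains that are diagonal and trace free. The associated reaction stresses are also diagonal and trace free. A stress of this form can be in equilibrium by itself: for instance, $g(x_3)\diag(1,-1,0)$ is divergence free for every function $g$. In a cone inside the positive octant this gives three self-equilibrated stresses of \emph{every} degree of homogeneity.

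Such a stress produces a small strain, and this strain must come from a displacement that vanishes on the boundary. That imposes three linear conditions, so the admissible degrees are the zeros of a $3\times3$ determinant. The determinant involves the cross section of the cone only through integrals of powers of the coordinates. We can therefore place a zero where we like by distributing the area of the cross section suitably.

The difficulty in making this rigorous is that the limit problem at $\eps=0$ has a kernel for every $\lambda$, so perturbation theory does not apply to it directly. We deal with this by taking the amplitudes of the three stresses as new unknowns. The use of reaction stresses as independent variables is standard for constrained materials (see~\cite{AF87}).

\subsection*{Plan of this paper.}
Section~\ref{sxnMain} contains the precise statements. In Section~\ref{sxnStiff} we show that zeros of the determinant produce exponents. In Section~\ref{sxnHexagon} we construct the hexagon, and in Section~\ref{sxnBlowUp} we pass from cones to bounded domains. Two auxiliary facts are proved at the end: an estimate for the reaction stresses in Appendix~\ref{sxnNecas}, and a perturbation lemma in Appendix~\ref{sxnRouche}.

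\section{Main results and notational conventions.}\label{sxnMain}

By a \emph{cross section} we mean a bounded, connected Lipschitz domain $\omega\subset\R^2$ with $\overline\omega\subset(0,\infty)^2$. It defines a cone and a pyramid,
\[
  K_\omega\defeq\Big\{x\in\R^3:\ x_3>0,\ y\defeq\Big(\frac{x_1}{x_3},\frac{x_2}{x_3}\Big)\in\omega\Big\},
  \qquad
  \Omega_\omega\defeq K_\omega\cap\{x_3<1\}.
\]

\begin{definition}
A number $\lambda\in\CC$ is an \emph{exponent} of $(\C,\omega)$ if there is a non-zero $U\in H^1_0(\omega;\CC^3)$ such that $w(x)=x_3^\lambda\,U(y)$ satisfies $\dv(\C e(w))=0$ in $K_\omega$.
\end{definition}

Our examples all rest on the following criterion. With the convention $y_3=1$, let $G(\lambda)$ be the matrix with entries
\begin{equation}\label{eqnGram}
  G_{ij}(\lambda)\defeq\int_\omega y_i^{-2-\lambda}\,y_j^{\lambda-1}\,dy,
  \qquad i,j\in\{1,2,3\}.
\end{equation}

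\begin{proposition}\label{ppnCriterion}
Let $\omega$ be a cross section, and suppose $\det G(\lambda_1)=0$ for some $\lambda_1\in(-1,0)$. Then for every $\eta>0$ and all sufficiently small $\eps>0$, the pair $(\C_\eps,\omega)$ has an exponent $\lambda$ with $|\lambda-\lambda_1|<\eta$.
\end{proposition}

\begin{theorem}\label{thmExponent}
Let $\lambda_0\in(-1,0)\setminus\{-\frac12\}$ and $\eta>0$. There is a cross section $\omega$, bounded by a simple hexagon, such that for all sufficiently small $\eps>0$ the pair $(\C_\eps,\omega)$ has an exponent $\lambda$ with $|\lambda-\lambda_0|<\eta$. For each such $\eps$, the same is true of all elasticity tensors in a neighborhood of $\C_\eps$.
\end{theorem}

\begin{remark}
Six sides are necessary. A simple polygon with at most five sides can be triangulated by a fan from one vertex, and is star-shaped with respect to a small disc near that vertex. The cone over it is then a Lipschitz graph, and the results quoted in the introduction exclude~\eqref{eqnStrip}.
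\end{remark}

Next we show that singularities of this strength are produced by smooth data in a bounded domain.

\begin{theorem}\label{thmBlowUp}
Let $\beta\in(0,\frac12)$. There exist a pyramid $\Omega=\Omega_\omega$ over a hexagon, and a non-empty open set of elasticity tensors, such that the following holds for each tensor in this set. For every $f\in C_c^\infty(\Omega;\R^3)$ outside a proper linear subspace, there is $c>0$ such that the solution $u\in H^1_0(\Omega)^3$ of~\eqref{eqnElasticity} satisfies
\begin{equation}\label{eqnLower}
  \int_{\Omega\cap\{x_3<r\}}|\nabla u|^2\,dx\ge c\,r^{2\beta}
  \qquad\text{and}\qquad
  \frac1{r^3}\int_{\Omega\cap\{x_3<r\}}|u|^2\,dx\ge c\,r^{2\beta-1}
\end{equation}
for all small $r$. In particular $u$ is unbounded.
\end{theorem}

\begin{remark}
By H\"older's inequality, \eqref{eqnLower} shows that $\nabla u\notin L^p$ for $p>6/(3-2\beta)$, and $u\notin L^q$ for $q>6/(1-2\beta)$. Since $\beta$ is arbitrary, the properties $\nabla u\in L^2$ and $u\in L^6$ given by the energy are the best on the Lebesgue scale that hold for all materials and all polyhedra.
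\end{remark}

\begin{corollary}\label{corMax}
For $\Omega$ and $\C$ as in Theorem~\ref{thmBlowUp}, there is $g\in C^\infty(\R^3;\R^3)$ such that the solution $v\in g+H^1_0(\Omega)^3$ of $\dv(\C e(v))=0$ is unbounded. Thus the Agmon--Miranda maximum principle fails in $\Omega$.
\end{corollary}

\subsection*{Notational Convention.}
Function spaces on $\omega$ are complex, and $\norm{\cdot}_m$ is the norm of $H^m(\omega)$ for $m\in\mathbb Z$. The products $\cdot$ and $:$ are bilinear, as are $\E$ and the pairing $\langle\cdot,\cdot\rangle$ between $H^{-1}$ and $H^1_0$. Complex conjugation is always written out. We use $C$ and $c$ for positive constants that may change from line to line.

\section{Homogeneous solutions for stiff materials}\label{sxnStiff}

In this section $\omega$ is a fixed cross section, and we prove Proposition~\ref{ppnCriterion}.

\subsection{Reduction to the cross section}

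For $a\in\CC$ we have $\nabla_x\big(x_3^aF(y)\big)=x_3^{a-1}D^aF(y)$, where
\[
  D^a\defeq(\del_1,\ \del_2,\ a-y_1\del_1-y_2\del_2).
\]
Integrating by parts on $\omega$ shows that
\begin{equation}\label{eqnTranspose}
  \langle D_k^{\lambda-1}F,V\rangle=-\int_\omega F\,D_k^{-1-\lambda}V\,dy
  \qquad\text{for }F\in L^2(\omega),\ V\in H^1_0(\omega).
\end{equation}
Note that $-1-\lambda=\bar\lambda$ on the line $\re\lambda=-\frac12$.

Let $M_1=\diag(1,-1,0)$ and $M_2=\diag(1,1,-2)$. Then
\[
  \C_\eps e=2e+p_1M_1+p_2M_2,
  \qquad\text{where}\quad p_1=\eps^{-1}M_1:e,\quad p_2=\eps^{-2}M_2:e .
\]
Accordingly, for $U\in H^1_0(\omega)^3$ and $q\in L^2(\omega)^2$ we define
\begin{align*}
  L_\lambda U&\defeq-(D^{\lambda-1}\cdot D^\lambda)U-D^{\lambda-1}(D^\lambda\cdot U),\\
  A_\lambda U&\defeq\big(D_1^\lambda U_1-D_2^\lambda U_2,\ \ D_1^\lambda U_1+D_2^\lambda U_2-2D_3^\lambda U_3\big),\\
  B_\lambda q&\defeq-\big(\del_1(q_1+q_2),\ \ \del_2(q_2-q_1),\ \ -2D_3^{\lambda-1}q_2\big).
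\end{align*}
These represent $-\dv(2e(w))$, $(M_1:e(w),\,M_2:e(w))$ and $-\dv(q_1M_1+q_2M_2)$, for displacements of degree $\lambda$ and stresses of degree $\lambda-1$. Hence $\lambda$ is an exponent of $(\C_\eps,\omega)$ if and only if
\begin{equation}\label{eqnMixed}
  L_\lambda U+B_\lambda p=0,
  \qquad A_\lambda U=\eps S_\eps p,
  \qquad\text{where } S_\eps\defeq\diag(1,\eps),
\end{equation}
has a solution $(U,p)\in H^1_0(\omega)^3\times L^2(\omega)^2$ with $U\ne0$.

From~\eqref{eqnTranspose} we obtain
\begin{equation}\label{eqnDuality}
  \langle B_\lambda q,V\rangle=\int_\omega q\cdot A_{-1-\lambda}V\,dy .
\end{equation}
When $\re\lambda=-\frac12$ we also obtain
\begin{equation}\label{eqnCoercive}
  \langle L_\lambda U,\overline V\rangle
  =\int_\omega\Big(D^\lambda U:\overline{D^\lambda V}+(D^\lambda\cdot U)\,\overline{(D^\lambda\cdot V)}\Big)\,dy,
  \qquad\text{so}\quad
  \langle L_\lambda U,\overline U\rangle\ge c\norm{U}_1^2 .
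\end{equation}

We now identify the self-equilibrated stresses. Set
\[
  P_\lambda(y)\defeq
  \begin{pmatrix} y_1^{\lambda-1}&y_2^{\lambda-1}&1\\[2pt] -y_1^{\lambda-1}&y_2^{\lambda-1}&0\end{pmatrix}.
\]
For $\lambda\neq1$ the entries of the first row are linearly independent on every open set. Comparing with~\eqref{eqnGram}, we see that
\begin{equation}\label{eqnGramP}
  G(\lambda)=\int_\omega P_{-1-\lambda}^T\,S_0\,P_\lambda\,dy,
  \qquad S_0=\diag(1,0).
\end{equation}

\begin{lemma}\label{lmaKernel}
For all $\lambda\in\CC$, $\xi\in\CC^3$ and $U\in H^1_0(\omega)^3$,
\begin{equation}\label{eqnCompat}
  B_\lambda(P_\lambda\xi)=0
  \qquad\text{and}\qquad
  \int_\omega P_{-1-\lambda}^T\,A_\lambda U\,dy=0 .
\end{equation}
Conversely, if $\lambda\ne1$ and $q\in L^2(\omega)^2$ satisfies $B_\lambda q=0$, then $q=P_\lambda\xi$ for some $\xi\in\CC^3$.
\end{lemma}

\begin{proof}
The first identity is checked by substitution. The second follows from the first and~\eqref{eqnDuality}, both used with $-1-\lambda$ in place of $\lambda$.

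For the converse, let $a=\lambda-1\neq0$ and work in a rectangle contained in $\omega$. The first two components of $B_\lambda q=0$ give $\del_1\del_2q_2=0$, so $q_2=g_1(y_1)+g_2(y_2)$. The third component gives
\[
  y_1g_1'-ag_1=-(y_2g_2'-ag_2).
\]
Both sides must equal the same constant. Solving these two equations and adding, we find $q_2=-\xi_1y_1^a+\xi_2y_2^a$. Since $\del_1q_1=-\del_1q_2$ and $\del_2q_1=\del_2q_2$, it follows that $q_1=\xi_1y_1^a+\xi_2y_2^a+\xi_3$. By linear independence $\xi$ is the same on overlapping rectangles, and $\omega$ is connected.
\end{proof}

\subsection{The augmented system}

We need the following estimate, whose proof is in Appendix~\ref{sxnNecas}.

\begin{lemma}\label{lmaNecas}
For each $\lambda\in\CC$ there is a constant $C$ such that
\[
  \norm{q}_0\le C\big(\norm{B_\lambda q}_{-1}+\norm{q}_{-1}\big)
  \qquad\text{for all }q\in L^2(\omega)^2 .
\]
\end{lemma}

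We look for solutions of~\eqref{eqnMixed} of the form $p=q+\eps^{-1}P_\lambda\xi$, and impose three linear conditions on $q$ to make the splitting unique. With $\lambda_1$ as in Proposition~\ref{ppnCriterion} and $\eps\ge0$, define
\begin{gather*}
  \T_\eps(\lambda):H^1_0(\omega)^3\times L^2(\omega)^2\times\CC^3\longrightarrow H^{-1}(\omega)^3\times L^2(\omega)^2\times\CC^3,\\
  \T_\eps(\lambda)(U,q,\xi)\defeq
  \Big(L_\lambda U+B_\lambda q,\ \ A_\lambda U-S_\eps(\eps q+P_\lambda\xi),\ \ \int_\omega P_{\lambda_1}^Tq\,dy\Big).
\end{gather*}
This is an entire function of $\lambda$. As $\eps\to0$ it converges to $\T_0(\lambda)$ in operator norm, locally uniformly in $\lambda$.

The matrix
\[
  N(\lambda)\defeq\int_\omega P_{\lambda_1}^TP_\lambda\,dy
\]
is positive definite at $\lambda=\lambda_1$, so the entire function $\det N$ has isolated zeros. We fix a point $\lambda_*$ with
\[
  \re\lambda_*=-\tfrac12
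  \qquad\text{and}\qquad
  \det N(\lambda_*)\ne0 .
\]

\begin{lemma}\label{lmaFredholm}
There is $\eps_0>0$ such that $\T_\eps(\lambda)$ is a Fredholm operator of index zero for all $\lambda\in\CC$ and $0\le\eps\le\eps_0$.
\end{lemma}

\begin{proof}
Consider first $\mathcal S(U,q)\defeq(L_{\lambda_*}U+B_{\lambda_*}q,\ A_{\lambda_*}U)$, which maps $H^1_0(\omega)^3\times L^2(\omega)^2$ to its dual. Suppose $\mathcal S(U,q)=(F,H)$. Pairing $F$ with $\overline U$, and using~\eqref{eqnDuality} and~\eqref{eqnCoercive}, we get
\[
  c\norm{U}_1^2\le\norm{F}_{-1}\norm{U}_1+\norm{q}_0\norm{H}_0 .
\]
Lemma~\ref{lmaNecas} gives
\[
  \norm{q}_0\le C\big(\norm{F}_{-1}+\norm{U}_1+\norm{q}_{-1}\big).
\]
Combining these by Young's inequality,
\[
  \norm{U}_1+\norm{q}_0\le C\big(\norm{F}_{-1}+\norm{H}_0+\norm{q}_{-1}\big).
\]
The embedding $L^2\subset H^{-1}$ is compact, so $\mathcal S$ has closed range and finite dimensional kernel. By~\eqref{eqnDuality} and~\eqref{eqnCoercive} the sesquilinear form associated with $\mathcal S$ is Hermitian. Hence $\mathcal S$ is Fredholm of index zero.

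For small $\eps$ the same holds for $\mathcal S_\eps(U,q)\defeq\mathcal S(U,q)-(0,\eps S_\eps q)$. Replacing $\lambda_*$ by $\lambda$ changes $L$, $A$ and $B$ only by terms of lower order, which are compact. The remaining terms of $\T_\eps(\lambda)$ have finite rank. Thus $\T_\eps(\lambda)$ is a compact perturbation of $\mathcal S_\eps\oplus\mathrm{Id}_{\CC^3}$.
\end{proof}

\begin{lemma}\label{lmaLimit}
The operator $\T_0(\lambda_*)$ is invertible, and $\T_0(\lambda_1)$ is not.
\end{lemma}

\begin{proof}
Let $H$ be the second component of $\T_0(\lambda)(U,q,\xi)$. By~\eqref{eqnGramP} and~\eqref{eqnCompat},
\begin{equation}\label{eqnRange}
  \int_\omega P_{-1-\lambda}^T H\,dy=-G(\lambda)\xi .
\end{equation}
Choose $\zeta\neq0$ with $\zeta^TG(\lambda_1)=0$. At $\lambda=\lambda_1$, every such $H$ is then annihilated by the non-zero function $P_{-1-\lambda_1}\zeta$. So $\T_0(\lambda_1)$ is not surjective.

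Now suppose $\T_0(\lambda_*)(U,q,\xi)=0$. Since $-1-\lambda_*=\bar\lambda_*$, equation~\eqref{eqnRange} gives
\[
  0=\bar\xi^{\,T}G(\lambda_*)\xi=\int_\omega\big|\xi_1y_1^{\lambda_*-1}+\xi_2y_2^{\lambda_*-1}+\xi_3\big|^2\,dy .
\]
Hence $\xi=0$, and so $A_{\lambda_*}U=0$. Pairing the first component with $\overline U$ and using~\eqref{eqnDuality} and~\eqref{eqnCoercive} gives $U=0$. Thus $B_{\lambda_*}q=0$, and $q=P_{\lambda_*}\xi'$ by Lemma~\ref{lmaKernel}. The third component reads $N(\lambda_*)\xi'=0$, so $q=0$. Therefore $\T_0(\lambda_*)$ is injective, and it is invertible by Lemma~\ref{lmaFredholm}.
\end{proof}

\subsection{Existence of exponents}

To pass from $\eps=0$ to $\eps>0$ we use a weak form of the operator Rouch\'e theorem of Gohberg and Sigal~\cite{GS71}. A short proof is included in Appendix~\ref{sxnRouche}.

\begin{lemma}\label{lmaRouche}
Let $T$ and $T_n$ be entire families of Fredholm operators of index zero between two Banach spaces, with $T_n\to T$ in norm, locally uniformly on $\CC$. Suppose $T$ is invertible at some point, but not at $\mu$. Then for every $\eta>0$ and all large $n$, there is $\lambda$ with $|\lambda-\mu|<\eta$ at which $T_n(\lambda)$ has a non-trivial kernel.
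\end{lemma}

\begin{proof}[Proof of Proposition~\ref{ppnCriterion}]
Decreasing $\eta$, we may assume that $N(\lambda)$ is invertible for $|\lambda-\lambda_1|<\eta$. By Lemmas~\ref{lmaFredholm}, \ref{lmaLimit} and~\ref{lmaRouche}, for each small $\eps>0$ there exist $\lambda$ in this disc and $(U,q,\xi)\ne0$ with $\T_\eps(\lambda)(U,q,\xi)=0$. Put $p=q+\eps^{-1}P_\lambda\xi$. Since $B_\lambda(P_\lambda\xi)=0$, the pair $(U,p)$ solves~\eqref{eqnMixed}.

It remains to check that $U\neq0$. If $U=0$, then $p=0$ by~\eqref{eqnMixed}, so $q=-\eps^{-1}P_\lambda\xi$. The third component of $\T_\eps(\lambda)$ then gives $N(\lambda)\xi=0$. Hence $\xi=0$ and $q=0$, which is a contradiction.
\end{proof}

\section{Construction of the hexagon}\label{sxnHexagon}

We now look for cross sections on which $\det G$ vanishes. For symmetric cross sections this reduces to the vanishing of one covariance. Let
\[
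  \phi_a(y)\defeq y_1^a+y_2^a ,
\]
and for a probability measure $\nu$ write
\begin{equation}\label{eqnCov}
  \Cov_\nu(\phi,\psi)\defeq\int\phi\psi\,d\nu-\int\phi\,d\nu\int\psi\,d\nu
  =\frac12\iint\big(\phi(y)-\phi(z)\big)\big(\psi(y)-\psi(z)\big)\,d\nu(y)\,d\nu(z).
\end{equation}
We write $\Cov_\omega$ when $\nu$ is the normalized area measure of $\omega$.

\begin{lemma}\label{lmaCov}
Let $\omega$ be a cross section that is symmetric under $(y_1,y_2)\mapsto(y_2,y_1)$, and let $\lambda\in(-1,0)$. If $\Cov_\omega(\phi_{\lambda-1},\phi_{-2-\lambda})=0$, then $\det G(\lambda)=0$.
\end{lemma}

\begin{proof}
Let $m$ be the mean of $\phi_{-2-\lambda}$ over $\omega$. The function $\phi_{-2-\lambda}-m$ is orthogonal to $1$ and to $y_1^{\lambda-1}+y_2^{\lambda-1}$. By symmetry it is also orthogonal to $y_1^{\lambda-1}-y_2^{\lambda-1}$. This says that $(1,1,-m)\,G(\lambda)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmExponent}]
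Decreasing $\eta$, we may assume that $[\lambda_0-\eta,\lambda_0+\eta]$ is contained in $(-1,0)\setminus\{-\frac12\}$. Put $\lambda_\pm=\lambda_0\pm\eta/2$. The proof has three steps.

\smallskip
\emph{Step 1: A segment on which the covariance changes sign.}
Let
\[
  k=2^{\lambda_0-2}\in(0,\tfrac14),\qquad Y_1=(2,1),\qquad \tau=(1,-k).
\]
Then $\del_\tau\phi_a(Y_1)=a\,(2^{a-1}-k)$. Therefore
\begin{equation}\label{eqnSlopes}
  \del_\tau\phi_{\lambda-1}(Y_1)\;\del_\tau\phi_{-2-\lambda}(Y_1)
  =(1-\lambda)(2+\lambda)\,\big(2^{\lambda-2}-2^{\lambda_0-2}\big)\big(2^{-3-\lambda}-2^{\lambda_0-2}\big).
\end{equation}
The first two factors are positive. The last one vanishes only at $\lambda=-1-\lambda_0$, which lies on the other side of $-\frac12$. So~\eqref{eqnSlopes} is non-zero at $\lambda_+$ and at $\lambda_-$, with opposite signs.

Fix $h\in(0,1)$ so small that none of the four functions $\del_\tau\phi_{\lambda_\pm-1}$, $\del_\tau\phi_{-2-\lambda_\pm}$ vanishes on the segment $\Sigma$ joining $Y_1$ to
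\[
  Y_2=Y_1+h\tau .
\]
The functions $\phi_{\lambda_\pm-1}$, $\phi_{-2-\lambda_\pm}$ are then strictly monotone along $\Sigma$. Let $\nu$ be any probability measure on $\Sigma$ that is not a point mass. By~\eqref{eqnCov}, the covariance $\Cov_\nu(\phi_{\lambda-1},\phi_{-2-\lambda})$ is non-zero at $\lambda=\lambda_\pm$ and has the sign of~\eqref{eqnSlopes}.

\smallskip
\emph{Step 2: Thickening the segment.}
For small $\delta>0$ let
\[
  Y_3=Y_1+\delta\,(1,-1)-\delta^2(1,1),
\]
and let $Y_i'$ denote the reflection of $Y_i$ in the diagonal $y_1=y_2$. Let $\omega_\delta$ be the polygon with consecutive vertices
\[
  Y_1,\ Y_2,\ Y_3,\ Y_3',\ Y_2',\ Y_1' .
\]
In the coordinates $(s,t)=(y_1-y_2,\,y_1+y_2)$ the reflection is $s\mapsto-s$, and
\[
  Y_1=(1,3),\qquad Y_2=\big(1+h(1+k),\ 3+h(1-k)\big),\qquad Y_3=(1+2\delta,\ 3-2\delta^2).
\]
The trapezoid $Y_1Y_3Y_3'Y_1'$ lies below the line through $Y_1$ and $Y_3$. The triangle $Y_1Y_2Y_3$ lies above this line, and in the half plane $s\ge1$. Hence $\omega_\delta$ is a simple hexagon, made of the trapezoid, the triangle, and the mirror image of the triangle. For small $\delta$ its closure lies in $(0,\infty)^2$, so it is a symmetric cross section.

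In the $y$ coordinates the trapezoid has area $O(\delta^2)$, while each triangle has area $\frac12h(1-k)\delta+O(\delta^2)$. As $\delta\to0$, the normalized area measure of the triangle $Y_1Y_2Y_3$ converges weakly to a probability measure $\nu$ on $\Sigma$ with linear density. The functions $\phi_a$ are invariant under the reflection. Consequently
\[
  \Cov_{\omega_\delta}(\phi_{\lambda-1},\phi_{-2-\lambda})\longrightarrow\Cov_\nu(\phi_{\lambda-1},\phi_{-2-\lambda})
  \qquad\text{as }\delta\to0 .
\]
By Step~1 we can fix $\omega=\omega_\delta$ so that the left side has opposite signs at $\lambda_-$ and $\lambda_+$. It is continuous in $\lambda$, so it vanishes at some $\lambda_1\in(\lambda_-,\lambda_+)$. Lemma~\ref{lmaCov} and Proposition~\ref{ppnCriterion} now show that, for all small $\eps$, the pair $(\C_\eps,\omega)$ has an exponent $\mu$ with $|\mu-\lambda_1|<\eta/2$. In particular $|\mu-\lambda_0|<\eta$.

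\smallskip
\emph{Step 3: Nearby tensors.}
Let $e^\lambda U$ be the symmetric part of $D^\lambda U$. For any elasticity tensor $\C$, the exponents of $(\C,\omega)$ are the points at which
\[
  \mathcal L_\C(\lambda)U\defeq-D^{\lambda-1}\cdot(\C\,e^\lambda U),
  \qquad \mathcal L_\C(\lambda):H^1_0(\omega)^3\to H^{-1}(\omega)^3,
\]
has a non-trivial kernel. For $\C=2\,\mathrm{Id}$ this operator is $L_\lambda$. So for $\re\lambda=-\frac12$, equations~\eqref{eqnTranspose} and~\eqref{eqnCoercive} give
\[
  \langle\mathcal L_\C(\lambda)U,\overline U\rangle
  =\int_\omega\C\,e^\lambda U:\overline{e^\lambda U}\,dy
  \ge c\,\langle L_\lambda U,\overline U\rangle\ge c\norm{U}_1^2 .
\]
Thus $\mathcal L_\C(\lambda)$ is invertible on this line. Changing $\lambda$ adds a compact operator, so it is Fredholm of index zero for all $\lambda$. It depends continuously on $\C$, and Lemma~\ref{lmaRouche} at the point $\mu$ gives the last assertion of the theorem.
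\end{proof}

\begin{remark}
Edges play no role in the example. The sign change in Step~2 survives a small symmetric rounding of the corners of $\omega$. So the same conclusions hold for cones that are smooth away from the vertex.
\end{remark}

\section{Blow up at the vertex for smooth data}\label{sxnBlowUp}

Cutting off a homogeneous solution that satisfies~\eqref{eqnStrip} gives an unbounded solution of~\eqref{eqnElasticity}, but with a force that need not be smooth near the edges. To treat smooth forces we use instead an exponent to the \emph{left} of $-\frac12$, and test the equation with the corresponding solution. This is the classical method of dual singular functions (see~\cite{MR10}).

\begin{proof}[Proof of Theorem~\ref{thmBlowUp}]
Apply Theorem~\ref{thmExponent} with $\lambda_0=-\frac12-\frac\beta2$ and $\eta=\frac\beta2$. We obtain a hexagon $\omega$ and an open set of tensors $\C$, each of which has an exponent $\mu$ with
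\[
  \gamma\defeq-\tfrac12-\re\mu\in(0,\beta).
\]
Let $w=x_3^\mu U(y)$ be the corresponding solution, let $\Omega=\Omega_\omega$, and put $K_r=K_\omega\cap\{r<x_3<2r\}$. By scaling,
\begin{equation}\label{eqnScaling}
  \norm{\nabla w}_{L^2(K_r)}=c_0\,r^{-\gamma}\qquad\text{with }c_0>0 .
\end{equation}

Choose a smooth function $\chi(x_3)$, equal to $1$ for $x_3\le\frac12$ and to $0$ for $x_3\ge\frac34$. For $\varphi\in C_c^\infty(\Omega)^3$ we have $\E(w,\chi\varphi)=0$, and hence
\[
  \E(\chi w,\varphi)=\int_\Omega\Big(\C e(\varphi):(w\otimes\nabla\chi)-\C e(w):(\varphi\otimes\nabla\chi)\Big)\,dx .
\]
The integrand vanishes near the vertex, so the right side is a bounded functional on $H^1_0(\Omega)^3$. By Korn's first inequality $\E$ is coercive on this space. Thus there is $z\in H^1_0(\Omega;\CC^3)$ with $\E(z,\varphi)=\E(\chi w,\varphi)$ for all such $\varphi$. The function
\[
  Z\defeq\chi w-z
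\]
satisfies $\dv(\C e(Z))=0$ in $\Omega$. By~\eqref{eqnScaling} we have $\chi w\notin H^1(\Omega)$, so $Z\not\equiv0$. Moreover $\norm{\nabla Z}_{L^2(K_r)}\le Cr^{-\gamma}$ for small $r$.

The forces $f\in C_c^\infty(\Omega;\R^3)$ with $\int_\Omega f\cdot Z\,dx=0$ form a proper subspace. Let $f$ lie outside it, and let $u$ solve~\eqref{eqnElasticity}. Take $r$ so small that $f=0$ for $x_3<4r$. Let $\psi(x_3)$ be smooth, with $\psi=0$ for $x_3\le r$, $\psi=1$ for $x_3\ge2r$, and $|\psi'|\le C/r$. Then $\psi Z$ and $\psi u$ belong to $H^1_0(\Omega)$ and vanish near the vertex. Therefore
\begin{align*}
  \int_\Omega f\cdot Z\,dx&=\E(u,\psi Z)-\E(Z,\psi u)\\
  &=\int_{K_r}\Big(\C e(u):(Z\otimes\nabla\psi)-\C e(Z):(u\otimes\nabla\psi)\Big)\,dx .
\end{align*}
Both $u$ and $Z$ vanish on the lateral boundary of $K_r$, whose horizontal sections have diameter at most $Cr$. Poincar\'e's inequality on these sections gives
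\[
  \Big|\int_\Omega f\cdot Z\,dx\Big|
  \le C\norm{\nabla u}_{L^2(K_r)}\norm{\nabla Z}_{L^2(K_r)}
  \le Cr^{-\gamma}\norm{\nabla u}_{L^2(K_r)} .
\]
Hence $\norm{\nabla u}_{L^2(K_r)}\ge c\,r^\gamma\ge c\,r^\beta$. This gives the first bound in~\eqref{eqnLower}.

For the second, let $\theta(x_3)$ be smooth and supported in $(r/2,4r)$, with $\theta=1$ on $[r,2r]$ and $|\theta'|\le C/r$. Then $\E(u,\theta^2u)=0$. By Korn's inequality and the symmetry of $\C$,
\[
  c\norm{\nabla u}_{L^2(K_r)}^2\le\E(\theta u,\theta u)
  =\E(\theta u,\theta u)-\E(u,\theta^2u)
  \le\frac C{r^2}\int_{\Omega\cap\{x_3<4r\}}|u|^2\,dx .
\]
So the last integral is at least $c\,r^{2+2\beta}$, which is the second bound in~\eqref{eqnLower}. Since $\beta<\frac12$, it shows that $u$ is unbounded.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corMax}]
Take $f$ and $u$ as in Theorem~\ref{thmBlowUp}. Convolving $f$ with a fundamental solution gives $g\in C^\infty(\R^3;\R^3)$ with $-\dv(\C e(g))=f$. Then $v=g-u$ has the required properties.
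\end{proof}

\appendix

\section{The estimate for the reaction stresses}\label{sxnNecas}

Here we prove Lemma~\ref{lmaNecas}. We use the inequality of Ne\v cas~\cite{N66} (see also~\cite{AG94}): if $\omega$ is a bounded Lipschitz domain and $m\in\mathbb Z$, then
\begin{equation}\label{eqnNecas}
  \norm{F}_m\le C\big(\norm{F}_{m-1}+\norm{\nabla F}_{m-1}\big)
  \qquad\text{for all }F\in H^m(\omega).
\end{equation}
As in the usual proof of Korn's second inequality, we first recover second derivatives.

\begin{proof}[Proof of Lemma~\ref{lmaNecas}]
Let $R=\norm{B_\lambda q}_{-1}+\norm{q}_{-1}$. By the definition of $B_\lambda$, the distributions
\[
  g_1=\del_1(q_1+q_2),\qquad g_2=\del_2(q_2-q_1),\qquad g_3=y_1\del_1q_2+y_2\del_2q_2
\]
satisfy $\norm{g_i}_{-1}\le CR$. Also $\norm{\nabla q_2}_{-2}\le CR$. Differentiating, we find
\begin{align*}
  2\,\del_1\del_2q_2&=\del_2g_1+\del_1g_2,\\
  y_1\del_1^2q_2&=\del_1g_3-\del_1q_2-y_2\del_1\del_2q_2,\\
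  y_2\del_2^2q_2&=\del_2g_3-\del_2q_2-y_1\del_1\del_2q_2 .
\end{align*}
Since $\overline\omega\subset(0,\infty)^2$, multiplication by $y_i^{\pm1}$ is bounded on $H^{-2}(\omega)$. Hence $\norm{\nabla^2q_2}_{-2}\le CR$. Applying~\eqref{eqnNecas} with $m=-1$ to $\nabla q_2$ gives $\norm{\nabla q_2}_{-1}\le CR$. The bounds on $g_1$ and $g_2$ then give $\norm{\nabla q_1}_{-1}\le CR$. Finally, \eqref{eqnNecas} with $m=0$ gives $\norm{q}_0\le CR$.
\end{proof}

\section{Persistence of eigenvalues}\label{sxnRouche}

\begin{proof}[Proof of Lemma~\ref{lmaRouche}]
By the analytic Fredholm theorem, an entire family of Fredholm operators that is invertible at one point is invertible outside a discrete set. Choose $\rho\in(0,\eta)$ so that $T$ is invertible on the circle $|\lambda-\mu|=\rho$. For large $n$ the operators $T_n$ are also invertible on this circle, and $\norm{T_n(\lambda)^{-1}}\le C$ there with $C$ independent of $n$.

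Suppose that, for infinitely many $n$, the operator $T_n(\lambda)$ is injective throughout the disc $|\lambda-\mu|\le\rho$. Since it has index zero it is then invertible on the disc, and its inverse is holomorphic. The maximum modulus principle gives $\norm{T_n(\mu)^{-1}}\le C$. For $n$ so large that $\norm{T_n(\mu)-T(\mu)}<1/C$, a Neumann series shows that $T(\mu)$ is invertible. This contradicts the hypothesis.
\end{proof}

\end{document}
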